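\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Affineness is decided by the Hopf coradical]
{Affineness of a Noetherian Hopf algebra is decided by its Hopf coradical: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a left or right Noetherian Hopf algebra over any field. Jia and Zhang proved, by a rewriting theory for words in a free algebra, that $H$ is affine exactly when its Hopf coradical is, and that every Hopf subalgebra containing the coradical is then affine too. We give a short, self-contained proof of their theorem, based on one linear operator that lowers the coradical filtration. It uses no orders on words, no bosonization, no freeness or flatness theorem, and no injectivity of the antipode. It also shows that an arbitrary Hopf algebra is affine if and only if its Hopf coradical is affine and its augmentation ideal is finitely generated as a left ideal.
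\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\K$. A finitely generated $\K$-algebra is said to be \textit{affine}. Noetherian algebras need not be affine, even when they are commutative, but Molnar \cite{Mo1975} found that commutative Noetherian Hopf algebras always are. Wu and Zhang asked whether commutativity can be dropped.

\medskip
\noindent
\textbf{Question \cite{WZ2003}.}
\textit{Must a Noetherian Hopf algebra be affine?}
\medskip

The answer is yes for pointed Hopf algebras, by work of Goodearl and Zhang \cite{GZ2017} and of Jia and Zhang \cite{JZ2025}. Huang, Tang, Wang and Zhang \cite{HTWZ2026} recently obtained the same answer for Hopf algebras with no free subalgebra of rank two, using Sciandra's theorem \cite{Sc2026} that the antipode of a Noetherian Hopf algebra is bijective. The general case is open.

In \cite{JZ2026}, Jia and Zhang reduced the question to the \textit{Hopf coradical} $H_{[0]}$ of Andruskiewitsch and Cuadra \cite{AC2013}, the subalgebra generated by the coradical $H_{(0)}$. Theirs is the only proof of this reduction that we know of in the literature. It starts from Skryabin's theorem on the injectivity of the antipode \cite{Sk2006} and from a biproduct decomposition of an associated graded Hopf algebra. It then lifts the coproduct to a free algebra and runs several nested inductions over well-ordered sets of words. The converse implication needs a second ordering of words.

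Here we prove the same theorem using only two textbook facts about coalgebras, which are stated in Section~\ref{sec:1}. The idea is as follows. If $H$ is left Noetherian and $H_{[0]}$ is affine, it is easy to write down an affine subbialgebra $A$ with $H_{(0)}+S(H_{(0)})\subseteq A$ and $H=A+HA^{+}$. We construct a linear map $P\colon H\to H$ that sends $A+H_{(n)}A^{+}$ into $A+H_{(n-1)}A^{+}$ and satisfies $V\subseteq P(V)A$ for every subcoalgebra $V$. Descent on $n$ then gives $H=A$. This argument occupies Section~\ref{sec:2}.

In Section~\ref{sec:3}, a filtration argument gives the converse, and we deduce the equivalence. The two statements are Theorems A and B of \cite{JZ2026}.

\medskip
\noindent
\textbf{Theorem A.} (Theorem~\ref{thm:necessity})\ \
\textit{If a Hopf algebra $H$ is affine, then so is $H_{[0]}$.}

\medskip
\noindent
\textbf{Theorem B.} (Theorem~\ref{thm:main})\ \
\textit{For a left or right Noetherian Hopf algebra $H$, the following are equivalent:}
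\begin{itemize}
\item[(a)] \textit{$H$ is affine;}
\item[(b)] \textit{some affine Hopf subalgebra of $H$ contains $H_{(0)}$;}
\item[(c)] \textit{$H_{[0]}$ is affine.}
\end{itemize}
\textit{When they hold, all Hopf subalgebras of $H$ that contain $H_{(0)}$ are affine.}
\medskip

For the equivalence of (a), (b) and (c), the Noetherian hypothesis is applied to a single one-sided ideal. This gives a criterion valid for all Hopf algebras (Corollary~\ref{cor:general}).

Several ingredients come from earlier work. Controlling a Hopf subalgebra through the one-sided ideal generated by its augmentation ideal is the method of \cite{Ta1972,Mo1975,GZ2017}. The choice of an affine subbialgebra $A$ with $HA^{+}=H^{+}$ is also the first step of \cite{HTWZ2026} (Lemma~1.2(2) there). The geometric series in Lemma~\ref{lem:maps} is Takeuchi's \cite{Ta1971}; see \cite[Lemma 5.2.10]{Mo1993}. The operator $P$ imitates the projection onto coinvariants in the fundamental theorem of Hopf modules and in \cite{Ra1985}, and convolution-invertible module retractions are a familiar tool in freeness proofs, for example in \cite{Ma1991}. For a Hopf subalgebra $A$, Proposition~\ref{prop:descent} can also be derived by faithfully flat descent from Radford's theorem that $H$ is free over every Hopf subalgebra containing $H_{(0)}$ (see \cite{Ra1977} and the account in \cite{Ch2014}). Our contribution is to observe that this proposition yields the theorem of Jia and Zhang, and to prove it directly from a retraction that is merely $\K$-linear, so that no module theory is needed.

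\section{Preliminaries}\label{sec:1}

Throughout, $H$ is a Hopf algebra over $\K$ with coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\epsilon$ and antipode $S$. We assume neither injectivity nor surjectivity of $S$; recall that it is always an algebra anti-homomorphism. For a subalgebra $A$ we put $A^{+}:=A\cap\ker\epsilon$, so that $A=\K1\oplus A^{+}$. For subspaces $U,V\subseteq H$, the span of the products $uv$ is written $UV$. The subalgebra of $H$ generated by a subset $X$ is written $\K\langle X\rangle$.

A \textit{subbialgebra} is a subalgebra that is also a subcoalgebra, and a \textit{Hopf subalgebra} is a subbialgebra stable under $S$. If $C$ is a subcoalgebra, then $\K\langle C\rangle$ is a subbialgebra, because $\Delta$ is multiplicative.

The space $\Hom(H,H)$ is an associative algebra under the convolution
\[
(f*g)(h)=\sum f(h_{(1)})\,g(h_{(2)}),
\]
with unit $e\colon h\mapsto\epsilon(h)1$. The antipode is the inverse of $\id$. For each subalgebra $A$, the maps with values in $A$ form a subalgebra $\Hom(H,A)$.

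The \textit{coradical} $C_{(0)}$ of a coalgebra $C$ is the sum of its simple subcoalgebras. We write $C_{(0)}\subseteq C_{(1)}\subseteq\cdots$ for the coradical filtration, and set $C_{(-1)}:=0$ and $H_{[0]}:=\K\langle H_{(0)}\rangle$. The two facts we quote are the following.

\begin{lemma}[{\cite[Theorems 5.1.1 and 5.2.2]{Mo1993}}]\label{lem:standard}
Let $C$ be a coalgebra.
\begin{itemize}
\item[(a)] Each finite subset of $C$ lies in a finite-dimensional subcoalgebra.
\item[(b)] $C=\bigcup_{n}C_{(n)}$, and $\Delta(C_{(n)})\subseteq\sum_{i=0}^{n}C_{(i)}\otimes C_{(n-i)}$ for all $n\ge0$.
\end{itemize}
\end{lemma}

In particular,
\begin{equation}\label{eq:filtration}
\Delta(H_{(n)})\subseteq H\otimes H_{(0)}+H_{(n-1)}\otimes H,\qquad n\ge0.
\end{equation}

\section{Subbialgebras Containing the Coradical}\label{sec:2}

This section proves that affineness passes from $H_{[0]}$ to $H$ when $H$ is left Noetherian. We begin by extending the antipode of a suitable subbialgebra to all of $H$.

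\begin{lemma}\label{lem:maps}
Let $A$ be a subbialgebra of $H$ containing $H_{(0)}$ and $S(H_{(0)})$. Then there are linear maps $p,q\colon H\to A$ such that
\[
q*p=e,\qquad q|_{A}=S|_{A},\qquad \epsilon\circ q=\epsilon.
\]
\end{lemma}

\begin{proof}
Write $H^{+}=A^{+}\oplus W$ as vector spaces. Then $H=A\oplus W$, and the projection $p\colon H\to A$ along $W$ satisfies $\epsilon\circ p=\epsilon$. Put
\[
t:=e-(p\circ S)*p\in\Hom(H,A).
\]
Since $p$ fixes $H_{(0)}$ and $S(H_{(0)})$ pointwise, $t$ vanishes on $H_{(0)}$. By \eqref{eq:filtration} and induction on $m$, the convolution power $t^{m}$ vanishes on $H_{(m-1)}$. Hence the series $u:=\sum_{m\ge0}t^{m}$ is finite on each $H_{(n)}$, and it defines an element of $\Hom(H,A)$ with $u*(e-t)=e$. So $q:=u*(p\circ S)$ takes values in $A$ and satisfies $q*p=e$.

On the subcoalgebra $A$ this identity reads $q*\id=e$, and convolving on the right with $S$ gives $q|_{A}=S|_{A}$. Finally, applying $\epsilon$ to $\sum q(h_{(1)})p(h_{(2)})=\epsilon(h)1$ gives $\epsilon(q(h))=\epsilon(h)$.
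\end{proof}

The next result is the main step.

\begin{proposition}\label{prop:descent}
Let $A$ be a subbialgebra of $H$ containing $H_{(0)}$ and $S(H_{(0)})$. Then every subcoalgebra $V$ of $H$ with $V\subseteq A+HA^{+}$ is contained in $A$.
\end{proposition}

\begin{proof}
Take $p$ and $q$ from Lemma~\ref{lem:maps}, and define
\[
P:=\id*q,\qquad L_{n}:=A+H_{(n)}A^{+}\quad(n\ge-1).
\]
The $L_{n}$ form an ascending chain with $L_{-1}=A$ and union $A+HA^{+}$, and $L_{n}A\subseteq L_{n}$. We claim that
\begin{equation}\label{eq:lowering}
P(L_{n})\subseteq L_{n-1},\qquad n\ge0.
\end{equation}
Clearly $P(A)\subseteq A$. Let $h\in H_{(n)}$ and $a\in A^{+}$. By \eqref{eq:filtration}, we can write $\Delta(h)=\sum_{i}x_{i}\otimes c_{i}+\sum_{j}y_{j}\otimes z_{j}$ with $c_{i}\in H_{(0)}$ and $y_{j}\in H_{(n-1)}$. Then
\[
P(ha)=\sum_{i}x_{i}\Big(\sum a_{(1)}\,q(c_{i}a_{(2)})\Big)+\sum_{j}y_{j}\Big(\sum a_{(1)}\,q(z_{j}a_{(2)})\Big).
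\]
Since $c_{i}a_{(2)}\in A$, the first bracket equals $\sum a_{(1)}S(a_{(2)})S(c_{i})=\epsilon(a)S(c_{i})=0$. The second bracket lies in $A$ and has counit $\epsilon(z_{j})\epsilon(a)=0$. Thus $P(ha)\in H_{(n-1)}A^{+}$, which proves \eqref{eq:lowering}.

By Lemma~\ref{lem:standard}(a) we may assume that $V$ is finite-dimensional, so that $V\subseteq L_{n}$ for some $n\ge0$. Since $P*p=\id*q*p=\id$, every $v\in V$ satisfies
\[
v=\sum P(v_{(1)})\,p(v_{(2)})\in P(V)A\subseteq L_{n-1}A\subseteq L_{n-1}.
\]
Hence $V\subseteq L_{n-1}$. Repeating this step, we reach $V\subseteq L_{-1}=A$.
\end{proof}

\begin{theorem}\label{thm:sufficiency}
Suppose that $H_{[0]}$ is affine. Let $B$ be a Hopf subalgebra of $H$ containing $H_{(0)}$, and suppose that the left ideal $HB^{+}$ of $H$ is finitely generated. Then $B$ is affine.
\end{theorem}

\begin{proof}
Choose finite sets $X\subseteq H_{[0]}$ and $Y\subseteq B^{+}$ with $H_{[0]}=\K\langle X\rangle$ and $HB^{+}=\sum_{y\in Y}Hy$. The finite set $X\cup S(X)\cup Y$ is contained in $B$, so it lies in a finite-dimensional subcoalgebra $C$ of $B$. Then $A:=\K\langle C\rangle$ is an affine subbialgebra contained in $B$, and
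\[
H_{(0)}\subseteq\K\langle X\rangle\subseteq A,\qquad
S(H_{(0)})\subseteq\K\langle S(X)\rangle\subseteq A.
\]
Since $Y\subseteq A^{+}$, we have $B=\K1+B^{+}\subseteq A+HA^{+}$. Proposition~\ref{prop:descent} with $V=B$ gives $B=A$.
\end{proof}

\section{The Converse and the Affineness Criterion}\label{sec:3}

We now compute the Hopf coradical from a generating subcoalgebra, and then assemble the criterion. For pointed Hopf algebras, the last assertion of the next theorem is due to Zhuang \cite[Corollary 3.5]{Z2013}. The second paragraph of the proof is the standard argument that a coalgebra filtration contains the coradical in its lowest term \cite[Lemma 5.3.4]{Mo1993}.

\begin{theorem}\label{thm:necessity}
If $H=\K\langle C\rangle$ for a subcoalgebra $C$, then $H_{[0]}=\K\langle C_{(0)}\rangle$. In particular, if $H$ is affine, then so is $H_{[0]}$.
\end{theorem}

\begin{proof}
For $n\ge0$, let $F_{n}$ be the span of $1$ and of all products $c_{1}\cdots c_{m}$ with $c_{i}\in C_{(n_{i})}$ and $n_{1}+\cdots+n_{m}\le n$. Thus $F_{0}=\K\langle C_{(0)}\rangle$. By Lemma~\ref{lem:standard}(b) and the multiplicativity of $\Delta$, the $F_{n}$ form an ascending chain of subcoalgebras with union $H$, and
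\[
\Delta(F_{n})\subseteq\sum_{i=0}^{n}F_{i}\otimes F_{n-i}\subseteq F_{n-1}\otimes H+H\otimes F_{0},\qquad n\ge1.
\]

Let $D$ be a simple subcoalgebra of $H$. It is finite-dimensional, so there is a least $n$ with $D\subseteq F_{n}$. Suppose that $n\ge1$. Then $D\cap F_{n-1}=0$ by simplicity, so some $f\in H^{*}$ agrees with $\epsilon$ on $D$ and vanishes on $F_{n-1}$. For $d\in D$ we get $d=(f\otimes\id)\Delta(d)\in F_{0}$, contradicting the choice of $n$. Therefore $H_{(0)}\subseteq F_{0}$. As $C_{(0)}\subseteq H_{(0)}$, it follows that $H_{[0]}=F_{0}$.

If $H$ is affine, Lemma~\ref{lem:standard}(a) allows us to take $C$ finite-dimensional, and then $\K\langle C_{(0)}\rangle$ is affine.
\end{proof}

\begin{theorem}\label{thm:main}
For a left or right Noetherian Hopf algebra $H$, the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is affine;
\item[(b)] some affine Hopf subalgebra of $H$ contains $H_{(0)}$;
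\item[(c)] $H_{[0]}$ is affine.
\end{itemize}
When they hold, all Hopf subalgebras of $H$ that contain $H_{(0)}$ are affine.
\end{theorem}

\begin{proof}
The Hopf algebra $H^{\mathrm{op},\mathrm{cop}}$ has the same antipode, subalgebras and subcoalgebras as $H$. So we may assume that $H$ is left Noetherian.

For (a)$\Rightarrow$(b), take $H$ itself. For (b)$\Rightarrow$(c), let $K$ be an affine Hopf subalgebra containing $H_{(0)}$. Then $K$ and $H$ have the same simple subcoalgebras, so $H_{[0]}=K_{[0]}$, which is affine by Theorem~\ref{thm:necessity}. Finally, assume (c). All left ideals of $H$ are finitely generated, so by Theorem~\ref{thm:sufficiency} every Hopf subalgebra $B\supseteq H_{(0)}$ is affine. This is the last assertion, and the case $B=H$ is (a).
\end{proof}

The same two theorems give a criterion with no chain condition.

\begin{corollary}\label{cor:general}
An arbitrary Hopf algebra $H$ is affine if and only if $H_{[0]}$ is affine and $H^{+}$ is finitely generated as a left ideal.
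\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:sufficiency} with $B=H$. Conversely, let $H$ be affine. Then $H_{[0]}$ is affine by Theorem~\ref{thm:necessity}. After subtracting scalars from the generators, we have $H=\K\langle Y\rangle$ for a finite set $Y\subseteq H^{+}$, and then $H^{+}=\sum_{y\in Y}Hy$.
\end{proof}

\begin{remark}
When $H=H_{[0]}$, the criterion gives no information. As in \cite{JZ2026}, the question of Wu and Zhang is thus reduced to Hopf algebras generated by their coradical, and we do not settle that case.
\end{remark}

\end{document}
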